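# Semi-parametric efficiency bounds for high-dimensional discrete graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the efficiency bound for linear functionals in high-dimensional discrete graphical models and construct an estimator that attains it. Consider a log-linear model on a known graph of bounded degree, with $p$ bounded parameters and $n$ observations. If $\log p=o(n)$, the local asymptotic minimax risk equals the largest Cramér–Rao bound in a vanishing sup-norm neighbourhood. The parameter, the functional and the inverse Fisher information may all be dense. No decay of correlations is assumed, so the result holds at every temperature. The order $n$ for $\log p$ cannot be increased. The risk bounds are non-asymptotic and also cover Ising models of polynomially growing degree, and the estimator yields efficient confidence intervals. It is a de-biased estimator in which the score of each observation is evaluated at a random parameter, drawn so that the score is exactly centred.

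## 1. Introduction

Confidence intervals for a single feature of a high-dimensional parameter are now available in many models. Much less is known about the smallest variance on which they can be based. Janková and van de Geer (2018) asked whether the Cramér–Rao bound remains valid, and can be reached, when there are more parameters than observations. They proved that de-sparsified estimators reach it in the sparse linear model and the Gaussian graphical model, provided that the least favourable direction is sparse. Their theory for general models limits the total number of non-zero parameters to a small power of $n$, which excludes large graphs.

We study the same question for discrete graphical models. Suppose that $X^{(1)},\dots,X^{(n)}$ are independent with distribution
$$P_\theta(x)=\nu(x)\exp\{\theta^Tx-\Phi(\theta)\},\qquad x\in\{0,1\}^p,\tag{1}$$
where $\nu\ge0$ is known and its support is not contained in an affine hyperplane. The sufficient statistics of Ising, Potts and general log-linear models have this form. Write $m(\theta)=\mathbb E_\theta X$ and $I(\theta)=\mathrm{cov}_\theta(X)$. The parameter of interest is $\xi^T\theta$, for a known vector $\xi$. Put
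$$V(\theta)=\xi^TI(\theta)^{-1}\xi,\qquad R_n(\mathcal A)=\inf_T\sup_{\theta\in\mathcal A}\mathbb E_\theta(T-\xi^T\theta)^2 .$$

The efficient influence function is $\xi^TI(\theta)^{-1}(X-m(\theta))$. It depends on all $p$ parameters through the normalizing constant, and at low temperature this dependence is unstable. A perturbation of size $n^{-10}$ in each coordinate can change $V(\theta)$ by a constant factor (Section 8.4). The usual analysis of a one-step estimator rests on a Taylor expansion and is therefore unavailable. Nor is it clear that an efficient estimator should exist, since information bounds in large models can be unattainable (Ritov and Bickel, 1990; Robins and Ritov, 1997).

We show that one does exist. Let $B(\theta,\delta)$ be the closed sup-norm ball. For all models of bounded degree, all sequences $\theta_n$ bounded in sup-norm and all sequences of unit vectors $\xi$, the condition $\log p=o(n)$ implies
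$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\;nR_n(B(\theta_n,\delta))
=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{\theta\in B(\theta_n,\delta)}\xi^TI(\theta)^{-1}\xi .\tag{2}$$

## 2. Our contributions

We first prove a finite-sample lower bound for all estimators in every family (1) (Theorem 1). It involves the Fisher information at one point only and requires no continuity of $I$.

The main result is a matching upper bound (Theorem 2). At each $\theta$, our estimator has mean squared error at most
$$\frac{1+o(1)}{n}\sup_{B(\theta,\delta)}V ,$$
where $\delta$ may tend to zero. The relative error is uniform in $\theta$ and in $\xi\in\mathbb R^p$. Thus exponentially many nuisance parameters cost no more than the classical formula predicts at the worst nearby point.

The studentized estimator is asymptotically standard normal, and the lower bound extends to all monotone losses (Theorem 3). Finally, (2) fails when $\log p/n\to\infty$, even for independent variables (Proposition 1).

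The results concern a known graph, or a known graph that contains the true one. They are statistical, and we make no claim about computing time.

## 3. Relation to prior work

The closest work is Janková and van de Geer (2018), which builds on the de-biasing method of Zhang and Zhang (2014) and van de Geer et al. (2014). Non-sparse least favourable directions in linear regression are studied by van de Geer (2019).

For non-Gaussian graphical models, Yang, Ning and Liu (2018) and Yu, Gupta and Kolar (2020) obtain inference on single edges from pseudo-likelihood and score matching. They allow an unknown graph, under sparsity or $\ell_1$ conditions on an inverse Hessian. Surrogate likelihoods such as that of Besag (1975) are in general inefficient, even in fixed dimension (Liang and Jordan, 2008). Koehler, Heckett and Risteski (2023) relate their loss of efficiency to mixing properties of the model. Bresler (2015) and Klivans and Meka (2017) learn Ising models without mixing assumptions, but do not address the optimal variance. Mukherjee et al. (2026) study local asymptotic minimaxity for a scalar Ising parameter from one observation.

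For exponential families of growing dimension, see Portnoy (1988). Higher-order bias corrections give efficient estimators of sufficiently smooth functionals when $p\le n^\alpha$ with $\alpha<1$ (Koltchinskii, 2022; Koltchinskii and Li, 2023). To our knowledge, no efficiency theorem was available for general discrete graphical models with $p>n$.

Several of our tools are known. Writing a measure as a mixture of its exponential tilts is the idea behind stochastic localization (Eldan, 2013; Chen and Eldan, 2022). Removing nuisance parameters by conditioning on a noisy statistic appears in Stefanski and Carroll (1987) and Barber and Janson (2022). Our extraction of coins descends from von Neumann (1951). We also use the van Trees inequality (Gill and Levit, 1995) and the orthogonal decomposition of Efron and Stein (1981).

The new step is to localize the *unknown* distribution onto *known* parameter values. The kernel that does this is affine in each pair $(e^{\theta_j},e^{-\theta_j})$, so it can be estimated with an error that does not accumulate over $j$.

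## 4. Organization of the paper

Section 6 introduces the one structural condition that we use and verifies it for graphical models. Section 7 gives the lower bound. Section 8 presents the estimator and its efficiency, and discusses the conditions. Section 9 concludes. Proofs are in Sections 10–12.

## 5. Notation

We write $\mathcal A^\delta=\bigcup_{\theta\in\mathcal A}B(\theta,\delta)$ and $V^\delta(\theta)=\sup_{B(\theta,\delta)}V$. The identity matrix is $\mathrm{Id}$, the coordinate vectors are $e_j$, and $\preceq$ is the positive semi-definite order. Convergence in distribution is denoted by $\rightsquigarrow$. Estimators may be randomized.

The model, $\theta$, $\xi\neq0$ and $\delta\in(0,1]$ may depend on $n$. The bound $M$ introduced below is fixed. Unless stated otherwise, $c,C$ are positive constants that depend only on $M$ and may change from line to line.

## 6. Extraction of independent coins

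We require that a few observations can be converted into independent coins, one for each parameter. Some of the coins may be erased, which we denote by $*$. Let $\mathcal B\subset[-M,M]^p$ be the parameter set and let $L$ be a positive integer.

**(A1)** A randomized map, not depending on $\theta$, turns $L$ observations into $W\in\{0,1,*\}^p$ such that the following holds for every $\theta\in\mathbb R^p$. Given the set $\{j:W_j\ne*\}$, the entries in this set are independent Bernoulli variables with odds $e^{\theta_j}$.

**(A2)** $P_\theta(W_j\ne*)\ge1/2$ for all $j$ and all $\theta\in\mathcal B$.

**Lemma 1.** *Under (A1) and (A2), $I(\theta)\succeq(c/L)\,\mathrm{Id}$ for all $\theta\in\mathcal B$.*

We verify these conditions for two classes of models. In both, a configuration $\sigma$ has probability proportional to $\exp\{\theta^TX(\sigma)\}$, so that $X(\sigma)$ is sufficient and satisfies (1).

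**(B1)** *Log-linear models.* Each variable $\sigma_i$ has at most $d$ states, one of which is called $0$. The statistics are distinct indicators $X_j=1\{\sigma_{A_j}=a_j\}$, where $1\le|A_j|\le d$ and $a_j$ has no zero entry. Each variable occurs in at most $d$ statistics, and $\mathcal B=[-M,M]^p$.

**(B2)** *Ising models.* The variables $\sigma_i\in\{0,1\}$ are indexed by the vertices of a graph of maximum degree at most $d$, where $d\ge2$. The statistics are $\sigma_i$ for vertices and $\sigma_i\sigma_{i'}$ for edges. The set $\mathcal B$ is defined by $|\theta_i|+\sum_{i'}|\theta_{ii'}|\le M$ for all $i$.

Class (B1) uses the usual baseline parametrization. As $d$ and $M$ vary, it contains every strictly positive Markov random field with finitely many states on a finite graph. In both classes $M$ may be arbitrarily large.

**Lemma 2.** *Conditions (A1) and (A2) hold under (B1) with $L$ depending only on $d$ and $M$. They hold under (B2) with $L\le Cd^4\log d$.*

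Our bounds depend on $L$ and $\delta$ through
$$\kappa=L/\delta^2 .$$

## 7. Lower bounds

Both the lower and the upper bound use a smoothed Fisher information. Fix $r\in(0,1]$. For $x\in\{0,1\}$ define the density
$$f(u\mid x)=c_r^{-1}e^{u(x-1/2)}\cos^2\Big(\frac{\pi u}{2r}\Big),\qquad|u|\le r .\tag{3}$$
By symmetry, the normalizing constant $c_r$ does not depend on $x$. For $z\in\mathbb R^p$, let $X\sim P_z$. Given $X$, draw $U_j\sim f(\cdot\mid X_j)$ independently, and set
$$J(z)=\mathbb E\,I(z+U).$$

**Lemma 3.** *Given $U$, the vector $X$ has distribution $P_{z+U}$. Moreover:*

*(a) $J(z)\preceq I(z)$ and $\xi^TJ(z)^{-1}\xi\le V^r(z)$.*

*(b) For $v\ne0$, the variable $D=v^T(X-m(z+U))$ satisfies*
$$\mathbb ED=0,\qquad\mathbb E[DX]=J(z)v,\qquad\mathbb ED^2=v^TJ(z)v,\qquad\mathbb Ee^{cr|D|/\|v\|_2}\le2,$$
*with a universal constant $c>0$. In particular, $J(z)\preceq Cr^{-2}\mathrm{Id}$.*

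*(c) The density $\lambda$ of $U$ is continuously differentiable on $\mathbb R^p$, and $\mathbb E(v^T\nabla\log\lambda(U))^2\le12\|v\|_2^2/r^2$.*

By part (a), the average information under the prior $z+U$ is at most the information at $z$, however irregular $I$ may be. This leads to the following bound.

**Theorem 1.** *In every family (1), for all $\theta$, $\xi$, $n$ and $\delta\in(0,1]$,*
$$R_n(B(\theta,\delta))\ge\xi^T\big(nI(\theta)+12\delta^{-2}\mathrm{Id}\big)^{-1}\xi .$$
*If (A1) and (A2) hold and $\theta\in\mathcal B$, then $nR_n(B(\theta,\delta))\ge V(\theta)/(1+C\kappa/n)$.*

## 8. A randomized de-biased estimator

### 8.1. Methodology

Put $r=\delta/3$ and use this radius in (3). We first describe an ideal construction. Let $\tilde\theta$ be a rough estimate, and let $t$ be in the interior of $B(\tilde\theta,r)$. Define
$$q_j^t(0)=\frac{e^{t_j-\tilde\theta_j}-e^{-r}}{2\sinh r},\qquad q_j^t(1)=\frac{e^{r}-e^{\tilde\theta_j-t_j}}{2\sinh r}.\tag{4}$$
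Given an observation $X$, choose a corner $Z$ of $B(\tilde\theta,r)$ as follows. Independently over $j$, let $Z_j=\tilde\theta_j+r$ with probability $q^t_j(X_j)$, and let $Z_j=\tilde\theta_j-r$ otherwise.

If $X\sim P_t$, then the conditional distribution of $X$ given $Z$ is exactly $P_Z$ (Lemma 4). After conditioning, the parameter is therefore known. Draw $U$ from (3), independently of $Z$ given $X$, and form the score
$$\psi=\xi^TJ(Z)^{-1}\big(X-m(Z+U)\big).\tag{5}$$
The second randomization $U$ serves to control the tails of $\psi$.

The probabilities (4) at $t=\theta$ are unknown, and we estimate them from the coins. Fix a pilot sample size $n_0$ and put
$$n_1=n-2n_0,\qquad k=\Big\lfloor\frac{n_0}{4L}\Big\rfloor,\qquad h(s)=\sum_{i=1}^{s}\frac1i-\sum_{i=1}^{k-s}\frac1i .$$

1. Apply (A1) to $\lfloor n_0/L\rfloor$ disjoint blocks of the first $n_0$ observations. Let $\tilde S_j$ count the ones among the first $k$ non-erased symbols in coordinate $j$, or among all of them if there are fewer. Obtain $S_j$ in the same way from the next $n_0$ observations. Set $\tilde\theta_j=h(\tilde S_j)$ and $\hat\theta_j=h(S_j)$.

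2. In (4), substitute $S_j/(k-S_j+1)$ for $e^{t_j}$ and $(k-S_j)/(S_j+1)$ for $e^{-t_j}$. Truncate the results to $[1/8,7/8]$ and call them $\hat q_j(0)$ and $\hat q_j(1)$.

3. For each remaining observation, draw a fresh $Z$ using $\hat q$ and a fresh $U$, and compute (5). Denote the results by $\psi_1,\dots,\psi_{n_1}$ and their sample variance by $\hat s^2$.

The estimator is
$$T=\xi^T\hat\theta+\frac1{n_1}\sum_{i=1}^{n_1}\psi_i .$$
It is linear in $\xi$, so a single vector estimator serves all functionals. For the mean squared error we use the truncation $\bar T$ of $T$ to $[-M\|\xi\|_1,M\|\xi\|_1]$.

### 8.2. Main results

**Theorem 2.** *Assume (A1) and (A2). There is a constant $C_0\ge1$, depending only on $M$, such that the following holds when $C_0\kappa\log(np)\le n_0\le n/4$. For every $\xi$ and every $\theta$ with $B(\theta,\delta)\subset\mathcal B$,*
$$n\,\mathbb E_\theta(\bar T-\xi^T\theta)^2\le V^\delta(\theta)\Big(1+C\frac{n_0}{n}+C\frac{\kappa^2n}{n_0^2}\Big).$$

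Now put
$$\eta=(\kappa^2/n)^{1/3}+\kappa\log(np)/n .$$
Applying Theorem 1 at each point of a set, and Theorem 2 with $n_0=\lceil C_0\eta n\rceil$, gives the next statement.

**Corollary 1.** *Assume (A1), (A2) and $\eta\le c$. For every non-empty set $\mathcal A$ with $\mathcal A^{2\delta}\subset\mathcal B$,*
$$(1-C\eta)\sup_{\mathcal A}V\le nR_n(\mathcal A^\delta)\le(1+C\eta)\sup_{\mathcal A^{2\delta}}V .$$

**Corollary 2.** *Assume (B1) with $d$ and $M$ fixed. Let $\|\theta_n\|_\infty\le M-1$, $\|\xi\|_2=1$ and $\log p=o(n)$. Then (2) holds and both sides are finite. The same is true with lower limits in place of upper limits.*

Indeed, for fixed $\delta\le1/3$ we have $\eta\to0$. Corollary 1 with $\mathcal A=B(\theta_n,\delta)$ then places $nR_n(B(\theta_n,2\delta))$ between $(1-o(1))V^\delta(\theta_n)$ and $(1+o(1))V^{3\delta}(\theta_n)$. Finiteness follows from Lemma 1.

### 8.3. Le Cam's bounds

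**Theorem 3.** *Assume (A1), (A2) and $\kappa^4+\kappa\log p=o(n)$. Consider any sequences $\xi$ and $\theta$ with $B(\theta,\delta)\subset\mathcal B$.*

*(i) Choose $n_0=o(n)$ such that $\kappa^4+\kappa\sqrt n+\kappa\log p=o(n_0)$. Then, under $P_\theta$,*
$$\frac{\sqrt{n_1}\,(T-\xi^T\theta)}{\hat s}\rightsquigarrow\mathcal N(0,1),\qquad\hat s^2\le(1+o_P(1))\,V^\delta(\theta).$$

*(ii) For all estimators $T_n$ and all non-decreasing $\ell:[0,\infty)\to[0,\infty)$,*
$$\liminf_{n\to\infty}\sup_{t\in B(\theta,\delta)}\mathbb E_t\,\ell\bigg(\frac{\sqrt n\,|T_n-\xi^Tt|}{\sqrt{V(\theta)}}\bigg)\ge\mathbb E\,\ell(|\mathcal N(0,1)|).$$

Since the sequences are arbitrary, the intervals $T\pm z_{1-\alpha/2}\hat s/\sqrt{n_1}$ are asymptotically valid uniformly in $\theta$ and $\xi$. Part (ii) can be applied with an indicator loss at the worst point of a ball. It shows that no interval of fixed length that is valid on a slightly larger ball can improve on their guaranteed length.

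### 8.4. Discussion of the conditions

*The supremum over a neighbourhood.* When $V^\delta(\theta)/V(\theta)\to1$, our estimator attains the classical bound $V(\theta)/n$. In general Theorem 1 shows that the supremum is unavoidable, and it can exceed $V(\theta)$ even for very small $\delta$.

For an example, join the roots of two complete binary trees by an edge. In the $\pm1$ notation, give each edge the coupling $\beta$, with $2\tanh\beta>1$, and let the external field be zero. The parameter of the central edge is the log odds ratio of its endpoints. Hence $V$ is the sum of the four reciprocal cell probabilities,
$$V=4(e^\beta\cosh2H+e^{-\beta})(e^{-\beta}\cosh2H+e^\beta),$$
where $H$ is the effective field that each tree exerts on its root. Here $H=0$.

Now put a field $n^{-10}$ on the leaves. It propagates by the map $H\mapsto2\operatorname{artanh}(\tanh\beta\tanh H)$, for which zero is repelling. If the depth is a large multiple of $\log n$, then $H$ tends to the positive fixed point. So $V$ increases by a constant factor, although $p$ is only polynomial in $n$.

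*The dimension.* The next result shows that $\log p$ cannot be of larger order than $n$.

**Proposition 1.** *Let $\nu\equiv1$ and $\xi=p^{-1/2}(1,\dots,1)^T$. Then $V$ is bounded on $B(0,1)$ by a universal constant, whereas*
$$R_n(B(0,\delta))\ge p\,e^{-C_\delta n},$$
*where $C_\delta$ depends only on $\delta$.*

*The degree.* Under (B2), the rate conditions of all our theorems hold, for example, when $d\le n^{1/25}$, $\log p\le\sqrt n$ and $\delta=1/(d\log n)$. We have not tried to optimize the exponent.

*The graph.* Parameters may vanish or be arbitrarily small, so a known graph containing the true one suffices. The bound is then that of the larger model. If an unknown graph can be recovered with probability tending to one from $o(n)$ separate observations, Theorem 3(i) applies after that selection step.

## 9. Conclusions

In discrete graphical models of bounded degree, the Fisher information determines the exact local minimax risk of every linear functional as long as $\log p=o(n)$. The least favourable direction need not be sparse, and phase transitions do not prevent efficient estimation. They affect the answer only through the supremum in (2).

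*Extensions.* Our proof does not cover an unknown graph with undetectably weak edges. The estimator also requires $m$ and $J$, which are expensive to evaluate in general. Finally, both randomizations use the fact that every positive function of a binary statistic is proportional to an exponential tilt. Continuous families would need a different argument.

## 10. Proofs for Section 6

**Proof of Lemma 1.** Let $\mu_j=e^{\theta_j}/(1+e^{\theta_j})$ and $G=\sum_{j:W_j\ne*}v_j(W_j-\mu_j)$. By (A1), both $\mathbb E_\theta G^2$ and the derivative of $s\mapsto\mathbb E_{\theta+sv}G$ at zero equal
$$w=\sum_jv_j^2\mu_j(1-\mu_j)P_\theta(W_j\ne*)\ge c\|v\|_2^2 .$$
This derivative is also $\mathbb E_\theta[G\sum_{i\le L}v^T(X^{(i)}-m(\theta))]$. The Cauchy–Schwarz inequality gives $w^2\le wL\,v^TI(\theta)v$. ∎

**Proof of Lemma 2.** By sufficiency, we may work with the configurations $\sigma$. We colour the statistics and use separate observations for each colour. It is enough to obtain (A1) within each colour, with a non-erasure probability bounded away from zero. A bounded number of independent repetitions, keeping the first non-erased symbol in each coordinate, then gives (A2) and preserves (A1).

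*Case (B1).* Let $\partial_j$ consist of the variables outside $A_j$ that share a statistic with a variable in $A_j$. Say that $j$ and $l$ conflict if $A_l$ meets $A_j\cup\partial_j$. This symmetric relation has degree bounded in terms of $d$, so a bounded number of colours separates all conflicts.

Fix a colour and take $2^{d-1}$ observations. Condition on all variables outside the sets $A_j$ of this colour. The blocks $\sigma_{A_j}$ are then independent, and each $\sigma_{\partial_j}$ is fixed. For $E\subset A_j$, let $\sigma^E$ equal $a_j$ on $E$ and zero on $A_j\setminus E$. When $\sigma_{\partial_j}=0$, its conditional probability is proportional to $e^{w_E}$, where
$$w_E=\sum_{l:\ A_l\subset E,\ a_l=a_j|_{A_l}}\theta_l .$$
Möbius inversion gives $\sum_E(-1)^{|A_j\setminus E|}w_E=\theta_j$.

Consider the first $2^{|A_j|-1}$ observations. Output $1$ if they all have $\sigma_{\partial_j}=0$ and list, in a prescribed order, the configurations $\sigma^E$ with $|A_j\setminus E|$ even. Output $0$ in the corresponding odd case, and $*$ otherwise.

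The outputs are conditionally independent, and the conditional probability of $1$ is $e^{\theta_j}$ times that of $0$. This proves (A1). Every state of a variable has conditional probability, given all the others, bounded below in terms of $d$ and $M$. The same is therefore true of the non-erasure probability.

*Case (B2).* Assign to each statistic one of its vertices, called its centre. We can use $d(d+1)$ colours for edges and $d+1$ further colours for vertices so that centres of the same colour are distinct and non-adjacent. Fix a colour, take $N$ observations, and condition on all variables other than the centres. Different centres are then independent.

Let statistic $j$ have centre $i$. Let $\zeta^{(t)}$ be the vector consisting of $1$ and the neighbours' values in observation $t$, and put $S=\sum_{t\le N}\sigma_i^{(t)}\zeta^{(t)}$. Its coordinates are indexed by the statistics involving $i$. Its conditional distribution is
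$$Q(s)\propto b(s)\exp\Big(\sum_l\theta_ls_l\Big),$$
where the counts $b(s)$ are determined by the neighbours' values.

Put $a(s)=\frac12\min\{b(s),b(s+e_j)\}$. Given $S=s$, output $0$ with probability $a(s)/b(s)$, output $1$ with probability $a(s-e_j)/b(s)$, and output $*$ otherwise. Summing over $s$ shows that the probability of $1$ is $e^{\theta_j}$ times that of $0$, so (A1) holds.

For an integer vector $w$, let $\Delta(w)$ be the expected total variation distance between the conditional distributions of $S$ and $S+w$. The function $\Delta$ is even and subadditive. The non-erasure probability is at least
$$\tfrac12e^{-M}\,\mathbb E\sum_s\min\{Q(s),Q(s+e_j)\}=\tfrac12e^{-M}(1-\Delta(e_j)).$$

To bound $\Delta$, consider the same sum over $N+1$ observations. It takes at most $(N+2)^{d+1}$ values. The $\sigma_i^{(t)}$ are conditionally independent, so their conditional mutual informations with the sum add up to at most $(d+1)\log(N+2)$. Their conditional probabilities lie in $[c,1-c]$. Pinsker's inequality, symmetry and Jensen's inequality therefore give
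$$\mathbb E\Delta(\zeta)\le\epsilon_N:=C\sqrt{d\log(N+2)/N},$$
where $\zeta$ is distributed as $\zeta^{(1)}$.

Flipping one neighbour $i'$ changes the probability of a configuration by a factor of at most $e^M$. The resulting vector $\zeta'$ thus satisfies $\mathbb E\Delta(\zeta')\le e^M\epsilon_N$. Since $\zeta-\zeta'=\pm e_{ii'}$, we get $\Delta(e_{ii'})\le C\epsilon_N$. Since $e_i=\zeta-\sum_{i'}\sigma_{i'}e_{ii'}$, we also get $\Delta(e_i)\le Cd\epsilon_N$.

These bounds are at most $1/2$ when $N$ is a large multiple of $d\log d$ for edges, and of $d^3\log d$ for vertices. Summing over the colours gives $L\le Cd^4\log d$. ∎

## 11. Proofs for Section 7

**Proof of Lemma 3.** As a function of $x$, the product $P_z(x)\prod_jf(u_j\mid x_j)$ is proportional to $P_{z+u}(x)$. This identifies the conditional distribution.

(a) We have $J(z)=\mathbb E\,\mathrm{cov}(X\mid U)\preceq I(z)$. Moreover,
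$$\xi^TJ(z)^{-1}\xi=\sup_v\mathbb E\{2\xi^Tv-v^TI(z+U)v\}\le\mathbb EV(z+U)\le V^r(z).$$

(b) The three identities follow by conditioning on $U$. Next, $\mathbb E(U_j\mid X)=(2X_j-1)b$, where
$$b=\frac{\int_{-r}^ru\sinh(u/2)\cos^2(\pi u/2r)\,du}{\int_{-r}^r\cosh(u/2)\cos^2(\pi u/2r)\,du}\ge cr^2 .$$
Put $G=\sum_jv_j\{X_j-1/2-U_j/(2b)\}$. Given $X$, its terms are independent and centred, and the $j$-th has range at most $C|v_j|/r$. By Hoeffding's inequality, the sub-exponential Orlicz norm of $G$ is at most $C\|v\|_2/r$. Since $D=G-\mathbb E(G\mid U)$, the norm of $D$ is at most twice as large.

(c) The density $\lambda$ is a finite mixture of products of continuously differentiable functions. Its score is
$$v^T\nabla\log\lambda(U)=\mathbb E\Big[\sum_jv_j(\log f)'(U_j\mid X_j)\,\Big|\,U\Big].$$
Given $X$, the summands are independent and centred. Since $f'$ vanishes at $\pm r$, the Fisher information of $f$ for location is
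$$-\int(\log f)''f=\frac{\pi^2}{2r^2c_r}\int_{-r}^r\cosh(u/2)\,du\le\frac{\pi^2\cosh(1/2)}{r^2}\le\frac{12}{r^2},$$
where we used $c_r\ge r$. Jensen's inequality completes the proof. ∎

**Proof of Theorem 1.** Take $z=\theta$ and $r=\delta$ in Lemma 3, and use $\theta+U$ as a prior. Given $U$, draw the sample from $P_{\theta+U}$. For any estimator $T_n$ of finite maximal risk, integration by parts in the direction $v$ gives
$$\xi^Tv=\mathbb E\Big[\big(T_n-\xi^T(\theta+U)\big)\Big(v^T\nabla\log\lambda(U)+\sum_{i=1}^nv^T\big(X^{(i)}-m(\theta+U)\big)\Big)\Big].$$
The second factor has second moment at most $12\delta^{-2}\|v\|_2^2+nv^TJ(\theta)v$. By the Cauchy–Schwarz inequality and $J(\theta)\preceq I(\theta)$, the Bayes risk is at least
$$\frac{(\xi^Tv)^2}{v^T(nI(\theta)+12\delta^{-2}\mathrm{Id})v}.$$
Maximizing over $v$ proves the first claim. The second follows from Lemma 1. ∎

## 12. Proofs for Section 8

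### 12.1. Auxiliary lemmas

In this subsection (A1) and (A2) hold and $B(\theta,\delta)\subset\mathcal B$. The vector $\tilde\theta$ is fixed and satisfies
$$\|\tilde\theta-\theta\|_\infty\le r/8 .\tag{6}$$
Write $q=q^\theta$, and let $\dot q_j(x)$ be the derivative of $q_j^t(x)$ in $t_j$ at $t=\theta$. From (4), (6) and $r\le1/3$ we have $q_j(x)\in[1/4,3/4]$ and $|\dot q_j(x)|\le C/r$.

The first lemma concerns the ideal score.

**Lemma 4.** *Let $t$ be in the interior of $B(\tilde\theta,r)$, let $X\sim P_t$, and draw $Z$ using $q^t$. Then $X$ has distribution $P_Z$ given $Z$, and*
$$\mathbb E\psi=0,\qquad\mathbb E[\psi X]=\xi .$$
*For $t=\theta$, the variance $\tau^2=\mathbb E\psi^2$ satisfies*
$$cr^2\|\xi\|_2^2\le\tau^2\le V^\delta(\theta),\qquad\mathbb E\psi^4\le C\kappa^3\tau^4 .$$

*Proof.* Formula (4) gives
$$\frac{q^t_j(1)}{q^t_j(0)}=e^{\tilde\theta_j+r-t_j},\qquad\frac{1-q^t_j(1)}{1-q^t_j(0)}=e^{\tilde\theta_j-r-t_j}.$$
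Hence $P(Z=z\mid X=x)$ is proportional, as a function of $x$, to $e^{(z-t)^Tx}$. This proves the first claim.

Now apply Lemma 3 conditionally on $Z$, with $v=J(Z)^{-1}\xi$. This yields the two identities and $\tau^2=\mathbb E\,\xi^TJ(Z)^{-1}\xi$. As $B(Z,r)\subset B(\theta,\delta)$, it also yields both bounds on $\tau^2$. By Lemma 1, $J(Z)\succeq(c/L)\mathrm{Id}$. Therefore
$$\mathbb E\psi^4\le Cr^{-4}\,\mathbb E\|J(Z)^{-1}\xi\|_2^4\le Cr^{-4}L^3\|\xi\|_2^2\tau^2\le C\kappa^3\tau^4 .\qquad∎$$

The second lemma treats one coordinate of the pilot estimator.

**Lemma 5.** *Let $S_j$ be binomial with $k$ trials and odds $e^{\theta_j}$. Suppose that $kr^2\ge C\log(2k)$ for a sufficiently large $C$, and put $\epsilon=Ckr^{-1}e^{-ckr^2}$. Then, for $x\in\{0,1\}$,*
$$P(|\hat\theta_j-\theta_j|>r/8)\le\epsilon,\qquad|\mathbb E\hat\theta_j-\theta_j|\le\epsilon,\qquad|\mathbb E\hat q_j(x)-q_j(x)|\le\epsilon,$$
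$$\mathrm{var}\,\hat q_j(x)\le\frac{C}{kr^2},\qquad\mathrm{var}\big(\hat q_j(x)-\dot q_j(x)\hat\theta_j\big)\le\frac{C}{k^2r^2}.$$

*Proof.* Drop the index $j$, and let $\mu\in[c,1-c]$ be the success probability. Direct summation gives
$$\mathbb E\frac{S}{k-S+1}=e^\theta(1-\mu^k),\qquad\mathbb E\frac{k-S}{S+1}=e^{-\theta}\big(1-(1-\mu)^k\big).$$
The identity $\sum_{i\le s}1/i=\int_0^1(1-y^s)/(1-y)\,dy$ gives
$$\mathbb E\hat\theta=\sum_{i=1}^k\frac{\mu^i-(1-\mu)^i}{i}=\theta+O(e^{-ck}).$$

Consider the event $|S/k-\mu|\le c_0r$, with $c_0$ small. Its complement has probability at most $2e^{-2c_0^2kr^2}$. On this event,
$$\hat\theta=\log\frac{S}{k-S}+O(k^{-1}),\qquad\frac{S}{k-S+1}=e^{\hat\theta}+O(k^{-1}),\qquad\frac{k-S}{S+1}=e^{-\hat\theta}+O(k^{-1}).$$
Hence $|\hat\theta-\theta|\le r/8$ there, and no truncation occurs in Step 2. Before truncation, the estimates of $q(x)$ are always bounded by $Ck/r$. The first three claims follow.

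On the same event, Taylor's theorem gives
$$|\hat q(x)-q(x)-\dot q(x)(\hat\theta-\theta)|\le Cr^{-1}\{(S/k-\mu)^2+k^{-1}\},$$
and also $|\hat q(x)-q(x)|\le Cr^{-1}\{|S/k-\mu|+k^{-1}\}$. On the complement, which has probability at most $k^{-4}$, both left-hand sides are at most $Cr^{-1}\log(2k)$. Taking second moments proves the variance bounds. ∎

The last lemma explains why errors in the $p$ coordinates do not accumulate. For an array $q'=(q'_j(x))$, let $q'(z\mid x)$ be the associated product distribution on the corners. For a real function $w$, put
$$F_w(q')=\sum_xP_\theta(x)\sum_zq'(z\mid x)w(x,z),\qquad\|w\|^2=F_{w^2}(q).$$

**Lemma 6.** *Let the triples $(\theta_j^*,q_j^*(0),q_j^*(1))$ be independent over $j$, with means $(\theta_j,q_j(0),q_j(1))$. Suppose that, for some $\rho\le1$ and all $j$ and $x$,*
$$\mathrm{var}\,q_j^*(x)\le\tfrac3{16}\rho,\qquad\mathrm{var}\big(q_j^*(x)-\dot q_j(x)\theta_j^*\big)\le\tfrac3{16}\rho^2 .$$
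*Let $g$ be the gradient of $t\mapsto F_w(q^t)$ at $\theta$. Then $\mathbb EF_w(q^*)=F_w(q)$, $\mathrm{var}\,F_w(q^*)\le\rho\|w\|^2$, and*
$$\mathbb E\big(F_w(q^*)-F_w(q)-g^T(\theta^*-\theta)\big)^2\le2\rho^2\|w\|^2 .$$

*Proof.* Fix $x$ and expand
$$w(x,z)=\sum_{A\subset\{1,\dots,p\}}w_A(x)\prod_{j\in A}\big(1\{z_j=\tilde\theta_j+r\}-q_j(x_j)\big).$$
These products are orthogonal under $q(\cdot\mid x)$, and $q_j(1-q_j)\ge3/16$. Therefore
$$\sum_Aw_A(x)^2(3/16)^{|A|}\le\sum_zq(z\mid x)w(x,z)^2 .\tag{7}$$
Averaging the expansion under $q^*$ gives
$$\sum_zq^*(z\mid x)w(x,z)=\sum_Aw_A(x)\prod_{j\in A}\big(q_j^*(x_j)-q_j(x_j)\big).\tag{8}$$
For $A\ne\emptyset$, the products in (8) are centred and orthogonal, with variances at most $(3\rho/16)^{|A|}$. The first two claims follow from (7) and Jensen's inequality in $x$. In the same way, the total contribution of the terms with $|A|\ge2$ has second moment at most $\rho^2\|w\|^2$.

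Formula (8), with $q^t$ in place of $q^*$, shows that $g_j=\sum_xP_\theta(x)w_{\{j\}}(x)\dot q_j(x_j)$. After subtracting $g^T(\theta^*-\theta)$, the terms with $|A|=1$ therefore contribute
$$\sum_xP_\theta(x)\sum_jw_{\{j\}}(x)\big\{q_j^*(x_j)-q_j(x_j)-\dot q_j(x_j)(\theta_j^*-\theta_j)\big\}.$$
For fixed $x$, the expressions in braces are independent and centred. By (7), this contribution also has second moment at most $\rho^2\|w\|^2$. It is orthogonal to the terms with $|A|\ge2$. ∎

### 12.2. Proofs of the main results

**Proof of Theorem 2.** We compare $T$ with an exactly unbiased random variable $T^*$, which is used only in the proof.

*Reduction to independent binomials.* Each pilot sample contains at least $4k$ blocks. By (A2) and Hoeffding's inequality, the probability that some coordinate receives fewer than $k$ coins is at most $2pe^{-ck}$. Complete any short sequence with independent coins of the correct odds. By (A1), the completed counts $\tilde S_j,S_j$, $j\le p$, are independent binomial variables. They are also independent of the last $n_1$ observations.

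We have $kr^2\ge cn_0/\kappa\ge cC_0\log(np)$. For large $C_0$, Lemma 5 therefore applies with $\epsilon\le(np)^{-7}$. Its first claim, applied to $\tilde S_j$, shows that (6) fails with probability at most $p\epsilon$. We condition on a value of $\tilde\theta$ that satisfies (6).

*Exact centring.* Define
$$\theta_j^*=\hat\theta_j-\mathbb E\hat\theta_j+\theta_j,\qquad q_j^*(x)=\hat q_j(x)-\mathbb E\hat q_j(x)+q_j(x).$$
Then $q_j^*(x)\in[0,1]$, and Lemma 6 applies with $\rho=C\kappa/n_0\le1$. Construct $T^*$ and $\psi_i^*$ as in Step 3, with $(\theta^*,q^*)$ in place of $(\hat\theta,\hat q)$. Use the same variables $U$, and generate the corners from the same uniform variables. Outside an event of probability $np\epsilon$, we then have $\psi_i=\psi_i^*$ for all $i$, and
$$|T-T^*|\le\sqrt p\,\|\xi\|_2\,\epsilon .\tag{9}$$

*Cancellation of the pilot error.* For $s=1,2,4$, let $w_s(x,z)=\mathbb E(\psi^s\mid X=x,Z=z)$ and $F_s=F_{w_s}$. The functions $w_s$ do not depend on the true parameter. By Lemma 4,
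$$\sum_xP_t(x)\sum_zq^t(z\mid x)w_1(x,z)=0$$
for all $t$ near $\theta$. Differentiate this identity at $\theta$. The derivative of $P_t$ contributes $\mathbb E[\psi(X-m(\theta))]=\xi$, so the gradient of $t\mapsto F_1(q^t)$ is $-\xi$. Also $F_1(q)=0$ and $\|w_1\|^2\le\tau^2$. Lemma 6 now shows that
$$b:=\xi^T(\theta^*-\theta)+F_1(q^*)\quad\text{satisfies}\quad\mathbb Eb=0,\quad\mathbb Eb^2\le2\rho^2\tau^2 .\tag{10}$$

We have
$$T^*-\xi^T\theta=b+\frac1{n_1}\sum_{i=1}^{n_1}\big(\psi_i^*-F_1(q^*)\big).\tag{11}$$
Given the pilots, the summands are independent and centred, with variance at most $F_2(q^*)$. Since $\mathbb EF_2(q^*)=F_2(q)=\tau^2$,
$$\mathbb E(T^*-\xi^T\theta)^2\le\tau^2(n_1^{-1}+2\rho^2)\le V^\delta(\theta)(n_1^{-1}+2\rho^2).$$

*Exceptional events.* For large $C_0$, the three excluded events have total probability at most $C(np)^{-6}$. Truncation does not increase the error, and $|\bar T-\xi^T\theta|\le2M\sqrt p\,\|\xi\|_2$ always. By Lemma 4, $\|\xi\|_2^2\le Cr^{-2}V^\delta(\theta)\le CnV^\delta(\theta)$. Together with (9) and Minkowski's inequality, this gives
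$$\big\{\mathbb E_\theta(\bar T-\xi^T\theta)^2\big\}^{1/2}\le V^\delta(\theta)^{1/2}\big\{(n_1^{-1}+2\rho^2)^{1/2}+Cn^{-3/2}\big\}.$$
Square this inequality, and use $n/n_1\le1+4n_0/n$ and $\rho=C\kappa/n_0$. ∎

**Proof of Theorem 3.** (i) We keep the notation of the preceding proof, whose bounds are uniform over $\tilde\theta$ satisfying (6). Lemmas 4 and 6 give
$$\mathbb EF_1(q^*)^2\le\rho\tau^2,\qquad\mathbb E\big(F_2(q^*)-\tau^2\big)^2\le C\rho\kappa^3\tau^4,\qquad\mathbb EF_4(q^*)\le C\kappa^3\tau^4 .$$
The assumptions imply $\rho\kappa^3\to0$, $n\rho^2\to0$ and $\kappa^3=o(n)$. Given the pilots, $\psi_i^*$ thus has variance $\tau^2(1+o_P(1))$ and fourth central moment $o_P(n\tau^4)$.

Apply Lyapunov's theorem conditionally to the sum in (11), and use (10). We obtain $\sqrt{n_1}(T^*-\xi^T\theta)/\tau\rightsquigarrow\mathcal N(0,1)$. By Chebyshev's inequality, the sample variance of the $\psi_i^*$ is $\tau^2(1+o_P(1))$. The coupling and (9) transfer both statements to $T$ and $\hat s^2$. Finally, $\tau^2\le V^\delta(\theta)$.

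(ii) Apply Lemma 3 with $z=\theta$ and $r=\delta/2$. Put $\gamma^2=\xi^TJ(\theta)^{-1}\xi\ge V(\theta)$ and $v=J(\theta)^{-1}\xi/\gamma$. Then $v^TJ(\theta)v=1$ and $\xi^Tv=\gamma$, and Lemma 1 gives $\|v\|_2^2\le CL$. By Lemma 3(b), $\mathbb Ee^{|D|/K}\le2$ with $K=C\sqrt\kappa$.

Fix $a\in(0,1)$. By Markov's inequality,
$$P\big(v^TI(\theta+U)v>1+a\big)\le1-a/2,\qquad P\big(\mathbb E(e^{|D|/K}\mid U)>8/a\big)\le a/4 .$$
Hence there is a point $z\in B(\theta,\delta/2)$ such that $D_z=v^T(X-m(z))$ satisfies
$$\omega_n:=\mathbb E_zD_z^2\le1+a,\qquad\mathbb E_ze^{|D_z|/K}\le8/a .$$

For fixed $u\in\mathbb R$, the point $z+uv/\sqrt n$ eventually lies in $B(\theta,\delta)$, because $\kappa=o(n)$. Since $K^3=o(\sqrt n)$, its log-likelihood ratio against $z$ is
$$\frac u{\sqrt n}\sum_{i=1}^nD_z^{(i)}-n\log\mathbb E_ze^{uD_z/\sqrt n}=\frac u{\sqrt n}\sum_{i=1}^nD_z^{(i)}-\frac{u^2\omega_n}2+o(1).$$
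Along any subsequence on which $\omega_n\to\omega$, Lyapunov's theorem gives local asymptotic normality with information $\omega\le1+a$. Supplying an independent Gaussian observation raises the information to $1+a$ and can only lower the minimax risk. Along this submodel the target is $\xi^Tz+u\gamma/\sqrt n$.

We now use the Hájek–Le Cam theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). In a locally asymptotically normal sequence with scalar parameter $u$ and information $1+a$, it bounds the asymptotic minimax risk for the loss $\ell(|\hat u-u|)$ below by $\mathbb E\,\ell(|\mathcal N(0,1)|/\sqrt{1+a})$. Here $\ell$ may be replaced by its left-continuous version. Use $\gamma^2\ge V(\theta)$ and let $a\downarrow0$. ∎

**Proof of Proposition 1.** The coordinates are independent Bernoulli variables with success probabilities $\mu_j$, and $V$ is the average of $1/\{\mu_j(1-\mu_j)\}$. This is bounded on $B(0,1)$.

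Let $N\in\{n+1,n+2\}$ be odd, and put $a=e^\delta/(1+e^\delta)-1/2$. Define two priors for $\mu_j$ by giving mass $2^{1-N}\binom Ni$ to $1/2+ia/N$, over even and over odd $i\in\{0,\dots,N\}$ respectively. Their moments agree up to order $N-1\ge n$. The two product priors therefore induce the same distribution of the data, and both are supported on $B(0,\delta)$.

As $N$ is odd, the $N$-th derivative of $\log\{\mu/(1-\mu)\}$ is
$$(N-1)!\,\{\mu^{-N}+(1-\mu)^{-N}\}\ge(N-1)!\,2^{N+1}.$$
By the mean value theorem for finite differences, the two prior means of $\theta_j$ differ by at least $4(a/N)^N(N-1)!\ge(4/N)(a/e)^N$. The prior means of $\xi^T\theta$ differ by $\sqrt p$ times as much.

Any estimator has the same mean under both priors. One of its two Bayes risks is consequently at least $4pN^{-2}(a/e)^{2N}\ge pe^{-C_\delta n}$. ∎

## References

Barber, R. F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. *Ann. Statist.* 50.

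Besag, J. (1975). Statistical analysis of non-lattice data. *The Statistician* 24.

Bresler, G. (2015). Efficiently learning Ising models on arbitrary graphs. *Proc. STOC.*

Chen, Y. and Eldan, R. (2022). Localization schemes: a framework for proving mixing bounds for Markov chains. *Proc. FOCS.*

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* 9.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.

Janková, J. and van de Geer, S. (2018). Semiparametric efficiency bounds for high-dimensional models. *Ann. Statist.* 46. arXiv:1601.00815.

Klivans, A. and Meka, R. (2017). Learning graphical models using multiplicative weights. *Proc. FOCS.*

Koehler, F., Heckett, A. and Risteski, A. (2023). Statistical efficiency of score matching: the view from isoperimetry. *Proc. ICLR.* arXiv:2210.00726.

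Koltchinskii, V. (2022). Estimation of smooth functionals in high-dimensional models: bootstrap chains and Gaussian approximation. *Ann. Statist.* 50. arXiv:2011.03789.

Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.

Liang, P. and Jordan, M. I. (2008). An asymptotic analysis of generative, discriminative, and pseudolikelihood estimators. *Proc. ICML.*

Mukherjee, S., Bhowal, S., Chatterjee, A. and Bhattacharya, B. B. (2026). Ising models on inhomogeneous random graphs: inference, local asymptotic minimaxity, and limit of experiments. arXiv:2606.07065.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* 16.

Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. *Ann. Statist.* 18.

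Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* 16.

Stefanski, L. A. and Carroll, R. J. (1987). Conditional scores and optimal scores for generalized linear measurement-error models. *Biometrika* 74.

van de Geer, S. (2019). On the asymptotic variance of the debiased Lasso. *Electron. J. Stat.* 13. arXiv:1708.07986.

van de Geer, S., Bühlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

von Neumann, J. (1951). Various techniques used in connection with random digits. *Nat. Bur. Standards Appl. Math. Ser.* 12.

Yang, Z., Ning, Y. and Liu, H. (2018). On semiparametric exponential family graphical models. *J. Mach. Learn. Res.* 19. arXiv:1412.8697.

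Yu, M., Gupta, V. and Kolar, M. (2020). Simultaneous inference for pairwise graphical models with generalized score matching. *J. Mach. Learn. Res.* 21. arXiv:1905.06261.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. Ser. B* 76.
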